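\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}\def\C{\mathbb C}\def\T{\mathbb T}
\def\PP{\mathcal P}\def\HH{\mathcal H}\def\MM{\mathcal M}
\def\YY{\mathcal Y}\def\RR{\mathcal R}\def\ZZ{\mathcal Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{A loss function without spurious local minima for generalized quantum signal processing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketit\begin{abstract}
Generalized quantum signal processing represents a polynomial of degree $d$ as an entry of a product of $d+1$ single-qubit gates and $d$ signal operators. It has been asked whether fitting the gates to a target polynomial by least squares can lead to a spurious local minimum. We show that it can, in every degree $d\ge4$. We then construct a new loss function by inserting a weight matrix, which may be arbitrarily close to the identity. For every target and almost every weight, each critical point of the new function is a global minimizer or has a direction of negative curvature. As a result, gradient flow from almost every starting point converges to an exact circuit whenever one exists.
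\end{abstract}

\section{Introduction}
Quantum signal processing (QSP) underlies quantum algorithms for Hamiltonian simulation, linear systems and singular value transformation \cite{LC,GSLW}. This paper concerns its generalized form (GQSP), due to Motlagh and Wiebe \cite{MW}. Given a polynomial $c(z)=\sum_{j=0}^dc_jz^j$, one seeks gates $R=(R_0,\dots,R_d)\in U(2)^{d+1}$ such that
\begin{equation}\label{eq:problem}
P_R(z):=e_1^*R_0A(z)R_1A(z)\cdots A(z)R_de_1=c(z),\qquad A(z)=\diag(z,1).
\end{equation}
A solution exists exactly when $|c|\le1$ on the unit circle $\T$. We call such a target \emph{admissible}. The same products describe paraunitary filter banks \cite{Vai}.

Problem \eqref{eq:problem} can be solved directly, by computing a complementary polynomial and removing the layers one at a time \cite{Haah,MW,BS}. This procedure is an inverse nonlinear Fourier transform \cite{ALMTW,Lan}. Another approach, introduced for QSP in \cite{DMWL}, is to minimize the fitting error. For GQSP the plain loss function is
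\begin{equation}\label{eq:plain}
\tilde f(R)=\tfrac12\|P_R-c\|^2,
\end{equation}
where $\|\cdot\|$ is the $L^2(\T)$ norm.

Guarantees for the optimization approach have been local. For symmetric QSP, Wang, Dong and Lin \cite{WDL} showed that the landscape has many local minima, and proved convergence from a special initial point for small targets. The class of targets was enlarged in \cite{DLNW}. For GQSP, Courtney \cite{Cou} notes that the experiments of \cite{MW} reveal no spurious local minima, reports knowing no proof in one variable, and conjectures a bivariate analogue, which would justify random initialization of the gates. The experiments in \cite{MW} optimize over the complementary polynomial. That is a sum-of-squares problem of rank two, of the kind shown to be benign by Legat, Yuan and Parrilo \cite{LYP}. We settle the one-variable question for optimization over the gates.

How a parametrization changes the landscape of a convex function is studied in general in \cite{LKB}. Two of our tools come from related work. The use of greatest common divisors in second-order conditions appears in \cite{LYP}. The exclusion of bad critical points for generic data by a dimension count appears in \cite{BVB}.

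\subsection{Motivation and main result}
The admissible targets form a convex set, so a spurious minimum of \eqref{eq:plain} can only come from the parametrization. The difficulty is that two neighboring layers can cancel. Near such a circuit the outermost coefficients of $P_R$ cannot move freely, and we will see that this creates spurious minima. They require a particular alignment between the circuit and the gradient of the loss. It is therefore enough to change the gradient without changing the zeros.

Identify the polynomials of degree at most $d$ with $\R^n$, $n=2d+2$, using the inner product $\langle u,w\rangle=\re\sum_j\bar u_jw_j$. For a real symmetric positive definite $n\times n$ matrix $G$, define
\begin{equation}\label{eq:new}
f(R)=\tfrac12\langle P_R-c,\;G(P_R-c)\rangle .
\end{equation}
A point is \emph{second-order critical} if the gradient vanishes there and the Hessian is positive semidefinite. We give $U(2)^{d+1}$ a bi-invariant metric and its Haar measure.

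\begin{theorem}[Main result]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Fix any $d\ge1$ and any target $c$. For all $G$ outside a set of Lebesgue measure zero, every second-order critical point of $f$ is a global minimizer. The gradient flow of $f$ then converges to a global minimizer from almost every initial point. If $c$ is admissible, the limit solves \eqref{eq:problem}.
\item[(ii)] The same conclusions hold for $\tilde f$ for almost every target $c$.
\item[(iii)] For every $d\ge4$ there are admissible targets for which $\tilde f$ has a spurious local minimizer.
\end{enumerate}
\end{theorem}

In (i) one may take $G$ to be the identity plus an arbitrarily small random symmetric perturbation with a density. The target need not be small, and its modulus may reach one on $\T$.

\subsection{Illustration}
Let $d=4$, $c(z)=z^4$ and $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The gates $(I,I,I,I,I)$ solve \eqref{eq:problem}. The gates $(I,X,I,X,X)$ give the product $z^2X$, so $P_R=0$. By Theorem~\ref{thm:trap} below, they form a local minimizer of $\tilde f$.

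The same theorem covers the following admissible targets.
\begin{itemize}
\item For $d\ge5$ and $0<\eta<1/2$, the target $(1-2\eta)+\eta z^2+\eta z^{d-2}$ has a local minimum of value $\frac12(1-2\eta)^2$. For small $\eta$ this is almost the loss of the zero polynomial.
\item For $\tau>0$ and all large $m$, there is a spurious local minimum for
\[
\tfrac12z^{2m}\sum_{|j|\le m}(-1)^jJ_{2|j|}(\tau)z^{2j}.
\]
This is the Jacobi--Anger approximation of $\frac12\cos(\tau\cos\vartheta)$ used in Hamiltonian simulation. The hypotheses follow from uniform convergence and $J_\nu(\tau)\sim(\tau/2)^\nu/\nu!$. Here the value of the minimum is small but positive.
\end{itemize}
Local minimizers of analytic functions are stable equilibria of the gradient flow \cite{AK}. Each of these minima therefore traps an open set of initial points. They also persist in any continuous parametrization of the gates that reaches them.

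\subsection{Organization and notation}
Section~\ref{sec:land} describes the landscape and deduces Theorem~\ref{thm:main}. Section~\ref{sec:proofs} proves the statements of Section~\ref{sec:land} from several technical lemmas, which are proved in Section~\ref{sec:lem}. Section~\ref{sec:concl} lists remaining questions. Standard facts are collected in the appendix.

We write $\PP_\ell$ for the complex polynomials of degree at most $\ell$, and $u_j$ for the coefficient of $z^j$ in $u$. Elements of $\PP_\ell$ are regarded as binary forms. Thus a nonzero element has exactly $\ell$ roots on the Riemann sphere, and divisibility is understood accordingly. For $u\in\PP_\ell$ put
\[
u^\sharp(z)=z^\ell\,\overline{u(1/\bar z)},\qquad \HH_\ell=\{u\in\PP_\ell:u^\sharp=u\}.
\]
The real vector space $\HH_\ell$ has dimension $\ell+1$, and $uu^\sharp=z^\ell|u|^2$ on $\T$. All dimensions are real.

\section{Geometric landscape of the new function}\label{sec:land}
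We first remove the redundancy in the gates. For a rank-one orthogonal projector $p$ on $\C^2$, put $p^\perp=I-p$ and $E_p(z)=zp+p^\perp$. A \emph{circuit} of length $\ell$ is a point $\theta=(p_1,\dots,p_\ell,v)$ of $\MM_\ell=(\C P^1)^\ell\times S^3$. Its \emph{column} is
\[
y_\theta=E_{p_1}\cdots E_{p_\ell}v=(P_\theta,Q_\theta)^\top .
\]
Given gates $R$, let $S_j=R_0\cdots R_{j-1}$, $p_j=S_je_1e_1^*S_j^*$ and $v=S_{d+1}e_1$. Then $P_R=P_\theta$, and $R\mapsto\theta$ is a surjective submersion. Local minimizers and second-order critical points therefore correspond, and we work on $\MM_d$.

For $\ell\ge1$ the end coefficients of $y=y_\theta$ are $y_\ell=p_1\cdots p_\ell v$ and $y_0=p_1^\perp\cdots p_\ell^\perp v$. Since $\|pq\|=\|p^\perp q^\perp\|$ for rank-one projectors,
\begin{equation}\label{eq:ends}
|y_0|^2+|y_\ell|^2=\prod_{j<\ell}\|p_jp_{j+1}\|^2 .
\end{equation}
Call $\theta$ \emph{reduced} if $p_jp_{j+1}\ne0$ for all $j$. If $p_jp_{j+1}=0$, then $E_{p_j}E_{p_{j+1}}=zI$. Deleting such pairs repeatedly leaves a reduced circuit $\theta'$ of some length $d-2k$, with $y_\theta=z^ky_{\theta'}$. By \eqref{eq:ends}, $k$ is determined by $y_\theta$. Let $\RR_k$ be the set of circuits with a given $k$. The regions
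\[
\RR_0,\ \RR_1,\ \dots,\ \RR_{\lfloor d/2\rfloor}
\]
partition $\MM_d$.

The next two theorems apply to all convex losses at once. In both, $\Phi:\PP_d\to\R$ is any convex $C^2$ function, and the exceptional sets do not depend on $\Phi$.

\begin{theorem}\label{thm:R0}
There is a semialgebraic set $\ZZ_0\subset\PP_d\times\PP_d$ of dimension at most $n-1$ with the following property. If $\theta\in\RR_0$ is second-order critical for $\Phi(P_\theta)$, then $\theta$ is a global minimizer or $(P_\theta,\nabla\Phi(P_\theta))\in\ZZ_0$.
\end{theorem}

\begin{theorem}\label{thm:Rk}
For $1\le k\le d/2$ there is a semialgebraic set $\ZZ_k\subset\PP_d\times\PP_d$ of dimension at most $n-1$ with the following property. If $\theta\in\RR_k$ is second-order critical for $\Phi(P_\theta)$, then $(P_\theta,\nabla\Phi(P_\theta))\in\ZZ_k$.
\end{theorem}

\begin{theorem}\label{thm:trap}
Let $d\ge4$ and let $c$ be admissible, with $c_1=c_{d-1}=0$ and $(c_0,c_d)\ne(0,0)$. Suppose that $\sum_{j=2}^{d-2}c_jz^j$ is also admissible, and that one of the following holds:
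\begin{itemize}
\item $d\ge5$, $c_{d-2}\ne0$ and $|c_d|<|c_2|$;
\item $d=4$ and $|c_2c_4|<1-|c_2|^2$.
\end{itemize}
Then $\tilde f$ has a local minimizer of value $\frac12(|c_0|^2+|c_d|^2)>0$.
\end{theorem}

These statements imply Theorem~\ref{thm:main}. Put $\ZZ=\bigcup_k\ZZ_k$. If $f$ has a second-order critical point that is not a global minimizer, then
\begin{equation}\label{eq:bad}
G(P-c)=g\qquad\text{for some }(P,g)\in\ZZ\text{ with }P\ne c .
\end{equation}
For fixed $(P,g)$ with $P\neq c$, the symmetric matrices $G$ satisfying this equation form an affine space of codimension $n$. Since $\dim\ZZ\le n-1$, Lemma~\ref{lem:dim} shows that the matrices satisfying \eqref{eq:bad} form a null set. For $G=I$, condition \eqref{eq:bad} places $c$ in $\{P-g:(P,g)\in\ZZ\}$, which is also a null set.

Lemma~\ref{lem:flow} now gives the statements on gradient flow. For admissible $c$ the global minimum is zero, by Lemmas~\ref{lem:FR} and~\ref{lem:chart}. This proves (i) and (ii). Part (iii) follows from Theorem~\ref{thm:trap} and the examples above.

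\section{Proofs for Section~\ref{sec:land}}\label{sec:proofs}
\subsection{Technical lemmas}
For $F\in\PP_\ell$, define the real-linear map
\[
D_F:\PP_\ell\to\HH_{2\ell},\qquad D_Fu=uF^\sharp+u^\sharp F .
\]
It is the derivative of $F\mapsto FF^\sharp$. If $F\ne0$, the roots of $\gcd(F,F^\sharp)$ are symmetric under reflection in $\T$. We can thus write
\begin{equation}\label{eq:gcd}
F=h\,\widehat F,\qquad h=\gcd(F,F^\sharp)\in\HH_e,\qquad \widehat F\in\PP_{\ell-e},\qquad \gcd(\widehat F,\widehat F^\sharp)=1 .
\end{equation}

\begin{lemma}\label{lem:syl}
With the notation \eqref{eq:gcd}, $\ker D_F=i\widehat F\,\HH_e$ and $\operatorname{im}D_F=h\,\HH_{2\ell-e}$.
\end{lemma}

Let
\[
\YY_\ell=\{y=(P,Q)\in\PP_\ell^2:PP^\sharp+QQ^\sharp=z^\ell\},\qquad
\YY^\circ_\ell=\{y\in\YY_\ell:(y_0,y_\ell)\ne0\}.
\]

\begin{lemma}\label{lem:chart}
The map $\theta\mapsto y_\theta$ takes $\MM_\ell$ onto $\YY_\ell$. At every point of $\YY_\ell^\circ$ we have $\operatorname{im}D_P+\operatorname{im}D_Q=\HH_{2\ell}$, so $\YY_\ell^\circ$ is a smooth manifold. The map restricts to a diffeomorphism from the reduced circuits onto $\YY_\ell^\circ$.
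\end{lemma}

Lagrange multipliers therefore apply. Suppose that a reduced circuit with column $(P,Q)$ is critical for $\Phi(P_\theta)$, and put $g=\nabla\Phi(P)$. Then some real-linear functional $\lambda$ on $\HH_{2\ell}$ satisfies
\begin{equation}\label{eq:first}
\langle g,u\rangle+\lambda(D_Pu)=0,\qquad \lambda(D_Qu)=0\qquad\text{for all }u\in\PP_\ell .
\end{equation}
If the circuit is second-order critical, the tangent directions $(0,u)$ give
\begin{equation}\label{eq:second}
\lambda(uu^\sharp)\ge0\qquad\text{for all }u\in\ker D_Q .
\end{equation}

Call $(P,Q)\in\YY^\circ_\ell$ \emph{exceptional} if $P=0$, or if $Q\ne0$ and its factorization $Q=h\widehat Q$ in \eqref{eq:gcd} has one of these properties:
\begin{itemize}
\item $h$ has a repeated root;
\item $h$ and $\widehat Q$ have a common root;
\item $Q_0Q_\ell=0$.
\end{itemize}
Let $\Gamma_\ell$ be the set of pairs $(P,g)$ for which \eqref{eq:first} holds with some $\lambda$ and some $(P,Q)\in\YY^\circ_\ell$. Let $\Gamma'_\ell$ be the subset for which $(P,Q)$ can be taken exceptional. Both sets are semialgebraic.

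\begin{lemma}\label{lem:count}
We have $\dim\Gamma_\ell\le2\ell+2$ and $\dim\Gamma'_\ell\le2\ell+1$. Every $(P,g)\in\Gamma_\ell$ with $P_0=P_\ell=0$ lies in $\Gamma'_\ell$.
\end{lemma}

\begin{lemma}\label{lem:pos}
If $(P,Q)\in\YY_\ell^\circ$ is not exceptional and \eqref{eq:first} and \eqref{eq:second} hold, then $\lambda(uu^\sharp)\ge0$ for all $u\in\PP_\ell$.
\end{lemma}

The last lemma concerns a circuit in $\RR_k$ with $k\ge1$. Let $\ell=d-2k$, and let $\theta'=(q_1,\dots,q_\ell,v)$ be the reduced circuit that remains after deletion. For $0\le j\le\ell$ and $g\in\PP_d$ define
\begin{equation}\label{eq:Xi}
\begin{gathered}
w=e_1^*E_{q_1}\cdots E_{q_j},\qquad x=E_{q_{j+1}}\cdots E_{q_\ell}v,\\
\Xi_\pm=\int_\T\bar g\,z^{k\pm1}\,xw\,d\mu,\qquad \Xi=\Xi_+-\Xi_-^*,
\end{gathered}
\end{equation}
where $\mu$ is normalized arc length. Here $xw$ is a $2\times2$ matrix polynomial of degree at most $\ell$, with trace $P_{\theta'}$.

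\begin{lemma}\label{lem:open}
If $\theta\in\RR_k$, $k\ge1$, is second-order critical and $g=\nabla\Phi(P_\theta)$, then for some $j$
\begin{equation}\label{eq:disc}
(\tr\Xi)^2-4\det\Xi=0 .
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:R0}}
Take $\ZZ_0=\Gamma'_d$, which has dimension at most $n-1$ by Lemma~\ref{lem:count}. Let $\theta\in\RR_0$ be second-order critical, with $(P_\theta,\nabla\Phi(P_\theta))\notin\ZZ_0$. Then its column is not exceptional. By Lemma~\ref{lem:pos}, the function
\[
(P,Q)\longmapsto\Phi(P)+\lambda(PP^\sharp)+\lambda(QQ^\sharp)
\]
is convex on $\PP_d^2$. By \eqref{eq:first} it is stationary, and hence minimal, at $y_\theta$. On $\YY_d$ it differs from $\Phi(P)$ by the constant $\lambda(z^d)$. Thus $\theta$ is a global minimizer.

\subsection{Proof of Theorem~\ref{thm:Rk}}
Put $\ell=d-2k$. For $g\in\PP_d$ let $g'=\sum_{i=0}^\ell g_{k+i}z^i$ be its central part. The remaining coefficients of $g$ range over a space of dimension $4k$. Define $\ZZ_k$ as the set of pairs $(z^kP',g)$ such that one of the following holds:
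\begin{enumerate}
\item[(a)] $(P',g')\in\Gamma'_\ell$;
\item[(b)] $(P',g')\in\Gamma_\ell$, $(P'_0,P'_\ell)\ne(0,0)$, and \eqref{eq:disc} holds for some $j$ and some reduced $\theta'\in\MM_\ell$ with $P_{\theta'}=P'$.
\end{enumerate}
This set is semialgebraic.

Let $\theta\in\RR_k$ be second-order critical. If we vary only $v$ and the surviving layers, the identity $y_\theta=z^ky_{\theta'}$ persists. So $\theta'$ is critical for $\Phi(z^kP_{\theta'})$, and $(P_{\theta'},g')\in\Gamma_\ell$. Lemmas~\ref{lem:count} and~\ref{lem:open} show that $(P_\theta,g)\in\ZZ_k$.

It remains to bound the dimension. The pairs of type (a) have dimension at most $2\ell+1+4k=n-1$.

For type (b), fix $(P',g')$. The equation $Q'Q'^\sharp=z^\ell-P'P'^\sharp$ leaves finitely many choices of $Q'$ up to a phase, and $(P',Q')$ determines $\theta'$. Multiplying $Q'$ by $e^{i\varphi}$ conjugates $\Xi$ by $\diag(1,e^{i\varphi})$, which does not affect \eqref{eq:disc}. Hence $g$ satisfies one of finitely many polynomial equations.

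None of these equations is trivial. The coefficient $g_{d-k+1}$ enters $\Xi$ only through the term $\bar g_{d-k+1}B$, where $B$ is the coefficient of $z^\ell$ in $xw$. The matrix $B$ has rank at most one and trace $P'_\ell$. So the left side of \eqref{eq:disc} is a polynomial of degree at most two in $\bar g_{d-k+1}$, whose quadratic coefficient is $(P'_\ell)^2$. In the same way, its quadratic coefficient as a polynomial in $g_{k-1}$ is $(\overline{P'_0})^2$. At least one of these is nonzero.

The remaining coefficients of $g$ thus lie in a set of dimension at most $4k-1$. The pairs of type (b) have dimension at most $(2\ell+2)+(4k-1)=n-1$.

\subsection{Proof of Theorem~\ref{thm:trap}}
Put $\ell=d-4$ and $P'=\sum_{j=2}^{d-2}c_jz^{j-2}$. By Lemmas~\ref{lem:FR} and~\ref{lem:chart}, some circuit of length $\ell$ has a column $(P',Q')$. We claim that
\begin{equation}\label{eq:gap}
|Q'_0Q'_\ell|>|c_dc_{d-2}| .
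\end{equation}
If $\ell\ge1$, the coefficient of $z^{2\ell}$ in $P'P'^\sharp+Q'Q'^\sharp=z^\ell$ gives $|Q'_0Q'_\ell|=|c_2c_{d-2}|$. If $\ell=0$, then $|Q'_0|^2=1-|c_2|^2$. In both cases \eqref{eq:gap} follows from the hypothesis.

Prepend four layers to this circuit, namely the projectors onto $e_1,e_2,e_2,e_1$ in that order. Their product is $z^2I$. The resulting circuit $\theta_0$ has $P_{\theta_0}=z^2P'$ and $2\tilde f(\theta_0)=|c_0|^2+|c_d|^2$.

Let $\theta$ be near $\theta_0$. Below, $o(\cdot)$ refers to the limit $\theta\to\theta_0$. Let $x$ be the column formed by $v$ and the last $\ell$ layers of $\theta$, so that $x\to(P',Q')^\top$. Write
\[
E_{p_1}E_{p_2}=z^2M_++zM_0+M_-,\qquad E_{p_3}E_{p_4}=z^2N_++zN_0+N_- .
\]
Here $M_+=p_1p_2$, $M_-=p_1^\perp p_2^\perp$, $N_+=p_3p_4$ and $N_-=p_3^\perp p_4^\perp$, while $M_0,N_0\to I$. Put $s=\|M_\pm\|$ and $t=\|N_\pm\|$. Each of the four outer matrices is, up to a scalar of modulus one,
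\[
M_+=s\,(e_1e_2^*+o(1)),\quad M_-=s\,(e_2e_1^*+o(1)),\quad
N_+=t\,(e_2e_1^*+o(1)),\quad N_-=t\,(e_1e_2^*+o(1)).
\]
The four outermost coefficients of $P=P_\theta$ therefore satisfy
\begin{align*}
|P_d|&=|e_1^*M_+N_+x_\ell|=st\,(|c_{d-2}|+o(1)),\\
|P_0|&=|e_1^*M_-N_-x_0|=o(st),\\
|P_{d-1}|&=|e_1^*(M_+N_0+M_0N_+)x_\ell|+O(st)=s|Q'_\ell|+o(s+t),\\
|P_1|&=|e_1^*(M_-N_0+M_0N_-)x_0|+O(st)=t|Q'_0|+o(s+t).
\end{align*}
Since $c_1=c_{d-1}=0$, discarding nonnegative terms gives
\begin{align*}
2\tilde f(\theta)-2\tilde f(\theta_0)
&\ge|P_{d-1}|^2+|P_1|^2-2|c_d||P_d|-2|c_0||P_0|\\
&=|Q'_\ell|^2s^2+|Q'_0|^2t^2-2|c_dc_{d-2}|\,st+o(s^2+t^2).
\end{align*}
The quadratic form in $(s,t)$ is positive definite by \eqref{eq:gap}. Hence $\theta_0$ is a local minimizer.

\section{Proofs of technical lemmas}\label{sec:lem}
\subsection{Proof of Lemma~\ref{lem:syl}}
We have $D_Fu=h\,(u\widehat F^\sharp+u^\sharp\widehat F)\in h\HH_{2\ell-e}$. If this vanishes, coprimality gives $u=\widehat Fa$ with $a\in\PP_e$ and $a+a^\sharp=0$. That is, $a\in i\HH_e$, and every such $u$ is in the kernel. The kernel has dimension $e+1$, so the image has dimension $2\ell+1-e$. This is the dimension of $h\HH_{2\ell-e}$.

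\subsection{Proof of Lemma~\ref{lem:chart}}
Surjectivity is the usual layer stripping argument \cite{Vai,Haah,MW}. The case $\ell=0$ is clear. For $\ell\ge1$ and $y\in\YY_\ell$, the defining equation gives $y_0^*y_\ell=0$. Choose a rank-one projector $p$ with $py_\ell=y_\ell$ and $py_0=0$. Then $E_p^{-1}y\in\YY_{\ell-1}$, and we proceed by induction.

Next let $(P,Q)\in\YY^\circ_\ell$. Suppose first that $P,Q\ne0$, and let $h_P\in\HH_e$ and $h_Q\in\HH_{e'}$ be their factors in \eqref{eq:gcd}. A common root of $h_P$ and $h_Q$ is a root of $z^\ell\in\PP_{2\ell}$, so it is $0$ or $\infty$. By symmetry both $0$ and $\infty$ would be common roots, giving $y_0=y_\ell=0$. Thus $h_P$ and $h_Q$ are coprime. By Lemma~\ref{lem:syl} the two images meet in $h_Ph_Q\HH_{2\ell-e-e'}$. Their sum therefore has dimension $2\ell+1$.

If one of $P,Q$ vanishes, the other is a multiple of $1$ or $z^\ell$. Its factor $h$ is constant, and its image alone is $\HH_{2\ell}$.

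By \eqref{eq:ends}, a circuit is reduced exactly when its column lies in $\YY^\circ_\ell$. Its first projector is then $y_\ell y_\ell^*/|y_\ell|^2$ if $y_\ell\ne0$, and $I-y_0y_0^*/|y_0|^2$ if $y_0\ne0$. So it is a smooth function of $y$. The remaining circuit is reduced, and induction gives a smooth inverse.

\subsection{Proof of Lemma~\ref{lem:count}}
If $Q=0$, then $P$ lies on one of at most two circles, and $\lambda$ ranges over a space of dimension $2\ell+1$. Since $P$ and $\lambda$ determine $g$, these pairs have dimension at most $2\ell+2$. They are not exceptional, and they have $(P_0,P_\ell)\ne(0,0)$. If $P=0$, then \eqref{eq:first} gives $g=0$, which is a single pair.

Now let $Q=h\widehat Q\ne0$, with $h\in\HH_e$ for a fixed $e$. Consider the tuples $(h,\widehat Q,P,\lambda)$ in which $h,\widehat Q\ne0$, $(P,h\widehat Q)\in\YY_\ell$, and $\lambda$ vanishes on $h\HH_{2\ell-e}$. By Lemma~\ref{lem:syl}, these include all solutions of \eqref{eq:first} with this $e$. We count their parameters.
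\begin{itemize}
\item The pair $(h,\widehat Q)$ ranges over a space of dimension $(e+1)+2(\ell-e+1)=2\ell-e+3$.
\item Given this pair, $PP^\sharp$ is known, so $P$ lies in a set of dimension at most one.
\item The functional $\lambda$ ranges over a space of dimension $e$.
\end{itemize}
The total is at most $2\ell+4$. The map from tuples to $(P,g)$ is constant on the two-dimensional orbits
\[
(h,\widehat Q)\mapsto(\rho h,\ \rho^{-1}e^{i\varphi}\widehat Q),\qquad \rho>0,\ \varphi\in\R .
\]
Its image therefore has dimension at most $2\ell+2$.

The three exceptional conditions say that a discriminant, a resultant or $Q_0Q_\ell$ vanishes. None of these vanishes at $h=z^e+1$, $\widehat Q=z^{\ell-e}+2$. They thus confine $(h,\widehat Q)$ to a proper algebraic subset, which is a union of orbits. This lowers the count by at least one.

Finally, let $P_0=P_\ell=0$. If $\ell=0$, then $P=0$. If $\ell\ge1$, then $Q\ne0$ and $Q_\ell\bar Q_0=-P_\ell\bar P_0=0$. In both cases the column is exceptional.

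\subsection{Proof of Lemma~\ref{lem:pos}}
If $Q=0$, then $\ker D_Q=\PP_\ell$ and there is nothing to prove. Otherwise write $Q=h\widehat Q$. By Lemma~\ref{lem:syl}, conditions \eqref{eq:first} and \eqref{eq:second} give
\begin{equation}\label{eq:two}
\lambda=0\ \text{ on }h\HH_{2\ell-e},\qquad \lambda(a^2\widehat Q\widehat Q^\sharp)\ge0\ \text{ for all }a\in\HH_e .
\end{equation}
The roots of $h$ are simple, finite and nonzero. They are not roots of $\widehat Q$, and by symmetry they are not roots of $\widehat Q^\sharp$.

Evaluate $a\in\HH_e$ at the roots $\zeta$ of $h$ with $|\zeta|\le1$. The value lies in $\C$ if $|\zeta|<1$, and in the line $\zeta^{e/2}\R$ if $|\zeta|=1$. The product of these spaces has dimension $e$. The evaluation map has kernel $\R h$, so it is onto.

Fix $u\in\PP_\ell$. At a root $\zeta\in\T$,
\[
\frac{uu^\sharp}{\widehat Q\widehat Q^\sharp}(\zeta)=\zeta^e\,\frac{|u(\zeta)|^2}{|\widehat Q(\zeta)|^2},
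\]
which is the square of an element of $\zeta^{e/2}\R$. At a root inside $\T$, the quotient has a complex square root. We can therefore choose $a\in\HH_e$ so that $uu^\sharp-a^2\widehat Q\widehat Q^\sharp$ vanishes at all roots with $|\zeta|\le1$. This difference lies in $\HH_{2\ell}$, so it vanishes at the reflected roots too. It thus belongs to $h\HH_{2\ell-e}$, and \eqref{eq:two} yields $\lambda(uu^\sharp)\ge0$.

\subsection{Proof of Lemma~\ref{lem:open}}
Each maximal run of deleted layers has product $z^mI$ for some $m$. Choose one such run. Let $p$ be its first projector, and let $j$ be the number of surviving layers before it. Choose an orthonormal basis $b_1,b_2$ with $p=b_1b_1^*$. For $\tau\in\C$ put
\[
L=b_1b_2^*,\qquad N=\tau L,\qquad V_\sigma=e^{\sigma(L-L^*)}.
\]

We define a smooth family $\theta(\sigma,s)$ with $\theta(0,0)=\theta$. First conjugate all projectors in the run by $V_\sigma$. Then insert the unitary $V_\sigma e^{s(N-N^*)}V_\sigma^*$ after the first layer of the run. The insertion amounts to conjugating all later projectors by this unitary and multiplying $v$ by it, so the result is a circuit. With $w,x$ as in \eqref{eq:Xi},
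\[
P_{\theta(\sigma,s)}=z^k\,w\,V_\sigma E_p\,e^{s(N-N^*)}E_p^{-1}V_\sigma^*\,x .
\]
For a $2\times2$ matrix $Y$, put $\delta(Y)=z^kw\,(zY-z^{-1}Y^*)\,x$. We have $E_p(N-N^*)E_p^{-1}=zN-z^{-1}N^*$. So $\psi(\sigma,s)=\Phi(P_{\theta(\sigma,s)})$ satisfies
\[
\psi(\sigma,0)=\psi(0,0),\qquad \partial_s\psi(\sigma,0)=\langle g,\delta(V_\sigma NV_\sigma^*)\rangle .
\]

The origin is second-order critical for $\psi$, so $\partial_s\psi(0,0)=0$. Its Hessian is positive semidefinite and has $\partial_\sigma^2\psi(0,0)=0$, so $\partial_\sigma\partial_s\psi(0,0)=0$ as well. Since $[L-L^*,N]=\tau(p-p^\perp)$, we obtain
\[
\langle g,\delta(\tau L)\rangle=\langle g,\delta(\tau(p-p^\perp))\rangle=0\qquad\text{for all }\tau\in\C .
\]
By Parseval's identity, $\langle g,\delta(Y)\rangle=\re\tr(Y\Xi)$. Hence $\tr(L\Xi)=0$ and $\tr((p-p^\perp)\Xi)=0$. In the basis $b_1,b_2$, the matrix $\Xi$ is therefore triangular with equal diagonal entries. This gives \eqref{eq:disc}.

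\section{Conclusion and outlook}\label{sec:concl}
The least-squares loss for GQSP can have spurious local minima, even for a monomial target. They occur only for a null set of targets, and for any given target a generic weighting removes them together with all degenerate saddle points.

The convergence statement is qualitative. It gives no running time, and it does not improve on the speed of the direct methods. It would be useful to bound the negative curvature from below in terms of $d$ and the size of the perturbation.

The positive results treat the gates as points of $U(2)$. Angle coordinates have singularities of their own, which we have not analyzed. We have also not treated symmetric or multivariate QSP. In several variables the achievable polynomials are no longer described by a bound on the modulus, so the Lagrangian argument of Section~\ref{sec:proofs} would need to be replaced.

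\appendix
\section{Auxiliary lemmas}
\begin{lemma}[Fej\'er--Riesz]\label{lem:FR}
If $P\in\PP_\ell$ and $|P|\le1$ on $\T$, then there is $Q\in\PP_\ell$ with $|P|^2+|Q|^2=1$ on $\T$.
\end{lemma}

\begin{lemma}[\cite{BCR}]\label{lem:dim}
Sets defined by first-order formulas in real polynomial equations and inequalities are semialgebraic. Let $\pi$ be a semialgebraic map on a nonempty semialgebraic set $S$.
\begin{itemize}
\item If all fibers have dimension at most $r$, then $\dim S\le\dim\pi(S)+r$.
\item If all nonempty fibers have dimension at least $r$, then $\dim\pi(S)\le\dim S-r$.
\end{itemize}
A semialgebraic subset of $\R^m$ of dimension less than $m$ has measure zero.
\end{lemma}

\begin{lemma}[\cite{Loj,LPPSJR}]\label{lem:flow}
For a real analytic function on a compact analytic Riemannian manifold, every trajectory of the negative gradient flow converges to a critical point. The initial points whose limit has a negative Hessian eigenvalue form a null set.
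\end{lemma}
The first assertion is \L ojasiewicz's theorem. The second follows by applying \cite{LPPSJR} to the time-one map, a diffeomorphism for which such a limit is an unstable fixed point.

\end{document}
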